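# Quasi-Optimal Computation of Differential Equations for Sums, Products, and Algebraic Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give faster algorithms for five basic problems on linear differential operators: least common left multiples (LCLMs), greatest common right divisors (GCRDs), symmetric products, minimal differential equations of algebraic functions, and minimal telescopers of bivariate rational functions. The best known costs exceed the size bounds of the outputs by a factor $n^{\omega-2}$, where $n$ bounds the output order and $\omega$ is an exponent of matrix multiplication. We remove this factor. For example, the LCLM of two operators of order and degree $r$ generically has $\Theta(r^3)$ coefficients, and we compute it in $\tilde O(r^3)$ field operations instead of $\tilde O(r^{\omega+1})$. The method resembles interpolation-based decoding in the subspace metric. A small approximant basis yields an operator whose solution space is close to the desired one, and annihilators correct the difference. The algorithms are Monte Carlo, work in characteristic zero, and need no genericity assumption. For LCLMs and GCRDs, an additive term $n^\omega$ remains, which matters only for inputs of small degree.

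## I. Introduction

Computer algebra represents many special functions by linear differential equations with polynomial coefficients. Adding or multiplying such functions then means computing with differential operators, which form a skew polynomial ring. We study whether the minimal equation of the result can be found in time quasi-linear in its size.

Our use of approximant bases follows the work of Bartz, Jerkovits, Puchinger, and Rosenkilde [1] on codes built from skew polynomials over finite fields. They speed up decoding by turning the interpolation step into an approximant basis computation and by passing between subspaces and skew polynomials through fast annihilators. By analogy, one can view the solution space of an unknown differential operator as the subspace to be decoded. Each round of decoding roughly doubles the precision to which the operator is known and halves the dimension of the approximant problem.

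### A. Main Results

The central result, Theorem 13, reconstructs an operator of order at most $n$ and degree $O(n\delta)$ from a procedure that expands its solutions. Under a degree condition that holds in all our applications, the cost is $\tilde O(n^2\delta)$ plus a term independent of $\delta$. Table I lists the consequences.

**Table I.** Input operators have order at most $r$ and degree at most $d$. Input polynomials have degree at most $d$ in $x$ and $r$ in the second variable. Starred entries result from running the method of [2], [3] at the precision given by the degree bounds of [4], [5]. We know of no better earlier bounds.

| Problem | Size bound | Previous cost | New cost | Theorem |
|---|---|---|---|---|
| LCLM of two operators | $O(r^2d)$ | $\tilde O(r^\omega d)$ [4] | $\tilde O(r^2d+r^\omega)$ | 14 |
| LCLM of $k$ operators | $O(k^3r^2d)$ | $\tilde O(k^{\omega+1}r^\omega d)$ \* | $\tilde O(k^3r^2d+(kr)^\omega)$ | 14 |
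| GCRD of two operators | $O(r^2d)$ | $\tilde O(r^\omega d)$ [2], [3] | $\tilde O(r^2d+r^\omega)$ | 15 |
| Symmetric product | $O(r^5d)$ | $\tilde O(r^{2\omega+1}d)$ \* | $\tilde O(r^5d)$ | 16 |
| Differential resolvent, telescoper | $O(r^3d)$ | $\tilde O(r^{\omega+1}d)$ \* | $\tilde O(r^3d)$ | 17 |

The last two rows are quasi-linear in the size bound for all $r,d\ge1$. The first three are so for $d\ge r^{\omega-2}$. Every $\omega>9/4$ is now known to be feasible [6], so this covers $d\ge r^{1/4+\varepsilon}$. For bounded $d$, the two-operator rows only match the previous cost.

Generic inputs attain the size bound for LCLMs [4]. In the stated range, Theorem 14 therefore determines the randomized arithmetic complexity of the LCLM up to logarithmic factors.

### B. The Five Problems and Their History

The *LCLM* annihilates the sums of solutions of the given operators, and the *GCRD* annihilates their common solutions. Both can be computed by Ore's Euclidean algorithm [7]. Grigoriev [8] proved degree bounds for the GCRD. Bostan, Chyzak, Li, and Salvy [4] proved the sharp degree bound for the LCLM and reached the cost $\tilde O(r^\omega d)$ in 2012.

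Van der Hoeven [2], following Bostan [9], computes such operators from a truncated basis of power series solutions. This is the approach closest to ours. It reduces the problems to operator multiplication, for which the best algorithm is that of [3]. Its cost adapts to the actual output degree, so it can be preferable when that degree is unusually small. Operator multiplication is as hard as matrix multiplication [10], so the factor $n^{\omega-2}$ cannot be removed by improving that subroutine alone.

The *symmetric product* annihilates products of solutions. The *differential resolvent* annihilates the roots of a bivariate polynomial and goes back to Abel and Cockle; its complexity was studied in [11]. *Telescopers* of bivariate rational functions were studied in [12]. Gaillard [5] recently derived degree bounds for LCLMs and these three constructions from one common structure, with the stated aim of accelerating their computation.

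### C. Origin of the Computational Tools

The subspace metric, with its insertions and deletions, was brought to coding by Kötter and Kschischang [13]. Like our algorithm, [1] combines approximant bases and annihilators, in its case for decoding in this metric. Our interpolation conditions are linear over ordinary polynomials, so the commutative approximant algorithm of [14] suffices.

Raising the order of an operator can lower its degree. This *order–degree curve* is well known [4], [5], [11], [15], and our algorithm follows it down to the minimal order. Trading block size against expansion precision is the principle of Villard's resultant algorithm [16]. Random compression and bounds on sums of minimal degrees appear in the nullspace algorithm of Storjohann and Villard [17].

The new ingredients are the bound on the defect of an approximate multiple, the correction step, and the resulting doubling iteration.

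### D. Reader's Guide

Section II collects known facts. Section III states and solves a general reconstruction problem. Section IV derives the results of Table I from it, and Section V discusses limitations. The appendices prove the two preliminary lemmas.

## II. Preliminaries

### A. Cost Model

We count operations in a field $K$ of characteristic zero, and $\tilde O$ hides logarithmic factors. Multiplication, gcds, Taylor shifts, Hermite evaluation and interpolation, and Padé approximation of univariate polynomials have quasi-linear cost [18].

We fix $\omega$ with $2<\omega\le1+\sqrt2$ such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. The value $2.376$ of [19] is enough.

Random elements are drawn independently and uniformly from a finite set $\Sigma\subset K$. A nonzero polynomial of total degree $e$ vanishes at a random point with probability at most $e/|\Sigma|$. An algorithm stops with failure if it divides by zero or exceeds its cost bound.

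### B. Differential Operators

Let $\mathbb D=K(x)[\partial]$, with $\partial f=f\partial+f'$. We write $A\operatorname{rem}L$ for the remainder in the right division $A=QL+(A\operatorname{rem}L)$. The *degree* of an operator with polynomial coefficients is its degree in $x$. The *primitive form* of a nonzero operator or vector is a $K(x)$-multiple with coprime polynomial entries. The *adjoint* of $A=\sum a_j\partial^j$ is $A^*=\sum(-\partial)^ja_j$, and $(AB)^*=B^*A^*$.

For an expansion point $a\in K$, put $t=x-a$. An operator is *regular* (at $a$) if it is monic and its coefficients lie in $K[[t]]$. A regular operator $A$ of order $r$ has an $r$-dimensional solution space $\operatorname{Sol}(A)\subset K[[t]]$, and a solution is determined by its first $r$ coefficients. Hence there is a *staircase basis* $y_0,\dots,y_{r-1}$, in which $y_i$ has valuation $i$.

Conversely, series with these valuations have an invertible Wronskian matrix. They are therefore killed by a unique regular operator of order $r$, their *annihilator*.

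### C. Heights

The *height* $h(V)$ of a subspace $V\subseteq K(x)^N$ is the least sum of degrees of a basis of $V$ made of polynomial vectors. Clearly $h(U+V)\le h(U)+h(V)$, and deleting coordinates does not increase the height. Forney [20] showed two further facts:

- $h(V)$ is the degree of the primitive form of the vector of maximal minors of any basis matrix of $V$.
- $h(V^\perp)=h(V)$.

We identify operators of order less than $N$ with row vectors in $K(x)^N$ and put

$$V_N(L)=\{A\in\mathbb DL:\operatorname{ord}A<N\}.$$

Since $V_N(L)^\perp$ is a coordinate projection of $V_{N+1}(L)^\perp$, the height of $V_N(L)$ is nondecreasing in $N$. For $N=\operatorname{ord}L+1$, it is the degree of the primitive form of $L$.

The *McMillan degree* $\deg_{\rm M}T$ of a matrix over $K(x)$ is the sum, over all points of $\bar K\cup\{\infty\}$, of the largest pole order of a minor of $T$. The empty minor $1$ is included. This degree is subadditive, and it is additive on block diagonal matrices (see Appendix A).

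**Lemma 1.** *Let $T\in K(x)^{n\times n}$, let $v\in K[x]^{1\times n}$ be nonzero, and put $\theta w=w'+wT$. Let $L$ be the monic operator of least order with $L(\theta)v=0$. Then $\operatorname{ord}L\le n$, and the following hold.*

1. *$h(V_N(L))\le(N-1)\deg_{\rm M}T+n\deg v$.*
2. *If $T$ and $L$ have no pole at $a$, then $\operatorname{Sol}(L)=\{vY:Y\in K[[t]]^n,\ Y'=TY\}$.*

Part 1 is due to Gaillard [5, Theorems 2 and 3], and part 2 is classical. Appendix A gives short proofs.

### D. Cost of Operations with Differential Operators

**Lemma 2** ([2], [3], [21]). *Let $P\ge r$, and let $A$ be regular of order $r$. From input known modulo $t^{P+r}$, one can compute modulo $t^P$:*

1. *the adjoint of $A$, in $\tilde O(rP)$ operations;*
2. *the solution of $A$ with $r$ prescribed initial coefficients, in $\tilde O(rP)$;*
3. *a staircase basis of $\operatorname{Sol}(A)$, in $\tilde O(r^{\omega-1}P)$;*
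4. *$A$ itself from a staircase basis, in $\tilde O(r^{\omega-1}P)$.*

Appendix B recalls the proofs. We also use the following result of [14]. For $F\in K[t]^{3m\times2m}$, a row-reduced basis of the module of *approximants* $\{p:pF\equiv0\bmod t^P\}$ can be computed in $\tilde O(m^\omega P)$ operations. Such a basis contains a nonzero approximant of least degree.

## III. Fast Reconstruction of an Operator from Its Solutions

### A. The Computational Problem and Its Relation to Decoding

**Problem 3 (Operator Reconstruction).** Fix a constant $\gamma$ with $\omega-1\le\gamma\le1+1/(\omega-1)$. We are given integers $n,\delta\ge1$ and put $\Delta=3n\delta$. An unknown monic $L\in\mathbb D$ of unknown order $\rho\le n$ satisfies

$$h(V_{3n}(L))\le\Delta. \tag{1}$$

In particular, $L$ has at most $\Delta$ poles. There is a set $E\subset K$ of at most $3\Delta$ points, not necessarily known, that contains the poles of $L$ in $K$.

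For $a\notin E$, a *local solver* provides a linear surjection $K^n\to\operatorname{Sol}(L)$, $c\mapsto y_c$. After a precomputation of cost $\tilde O(n^2\delta+n^{\gamma+1})$, it computes for any $P\ge n$:

- **(S1)** $y_c\bmod t^P$ for one given $c$, in $\tilde O(nP)$ operations;
- **(S2)** $y_c\bmod t^P$ for all $n$ unit vectors $c$, in $\tilde O(n^\gamma P)$ operations.

Find the primitive form of $L$.

**Lemma 4.** *For $a\notin E$ and $P\ge n$, one can compute $\rho$ and $L\bmod t^P$ in $\tilde O(n^\gamma P)$ operations after the precomputation.*

*Proof.* Apply (S2) at precision $P+n$. Gaussian elimination on the first $n$ coefficients gives $\rho$ and a transformation to a staircase basis. Applying this transformation and Lemma 2(4) costs $\tilde O(n^{\omega-1}P)$. ∎

Lemma 4 with $P=2\Delta+1$, followed by Padé approximation, is essentially the method of [2]. We will use the lemma at much lower precision. From now on assume $\rho\ge1$. For $1\le m\le n$, put

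$$D_m=\lceil\Delta/m\rceil,\qquad P_m=5D_m+n.$$

**Definition 5.** The *defect* of $M\in\mathbb D$ is the least order $e$ of a monic $W\in\mathbb D$ with $WM\in\mathbb DL$. A *near multiple of level $m$* is an operator $M\in K[x][\partial]$ with

$$\rho\le\operatorname{ord}M<\rho+m,\qquad\deg M\le3D_m,\qquad e<m.$$

A near multiple of level $1$ is a polynomial times $L$.

For the proofs, fix a $3n\times\rho$ polynomial matrix $Z$ whose columns form a basis of $V_{3n}(L)^\perp$ and have degrees summing to at most $\Delta$. It exists by (1) and is never computed. For $\operatorname{ord}A<3n$,

$$AZ=(A\operatorname{rem}L)Z,\qquad\text{and}\qquad AZ=0\iff A\in\mathbb DL. \tag{2}$$

**Lemma 6.** *Let $M$ be a near multiple of level $m$, with $e$ and $W$ as in Definition 5. Then $W$ has at most $5\Delta$ poles. At any point where $L$ and $W$ are regular, $M$ maps $\operatorname{Sol}(L)$ onto $\operatorname{Sol}(W)$.*

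*Proof.* By (2), the rows $(\partial^iM)Z$ with $i<e$ are linearly independent, and the coefficients of $W$ express $-(\partial^eM)Z$ in terms of them. By Cramer's rule, an $e\times e$ minor of these rows is a common denominator of $W$. Its degree is at most $3D_me+\Delta\le3(\Delta+m)+\Delta\le5\Delta$.

Clearly $M(\operatorname{Sol}(L))\subseteq\operatorname{Sol}(W)$. Let $(y_j)$ be a basis of $\operatorname{Sol}(L)$. The matrix $((My_j)^{(i)})_{i<e,\,j}$ is the product of the matrix with rows $(\partial^iM)\operatorname{rem}L$ and the Wronskian matrix of $(y_j)$. It has rank $e$, so the $My_j$ span a space of dimension at least $e$. ∎

In the language of [13], at a general point the solution space of $M$ arises from that of $L$ by fewer than $m$ deletions and fewer than $2m$ insertions. The interpolation step produces such a corrupted space, described exactly by an operator of small degree. The correction step undoes the corruption to any requested precision.

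### B. An Algorithm for the Interpolation Step

Fix $m$ and a point $a\notin E$, and write $D=D_m$ and $P=P_m$. Precision $P$ may be too low to force an approximate multiple of $L$ to be a true multiple. It does force a small defect.

**Lemma 7.** *Let $M\in K[x][\partial]$ satisfy $\rho\le\operatorname{ord}M<\rho+m$, $\deg M\le3D$, and $M\operatorname{rem}L\equiv0\bmod t^{P-D}$. Then $M$ is a near multiple of level $m$.*

*Proof.* Let $i<m$. Then $\partial^iM$ has order less than $3n$ and degree at most $3D$. Since $L$ is regular, $(\partial^iM)\operatorname{rem}L$ vanishes modulo $t^{P-D-i}$, and $P-D-i>4D$. By (2), every entry of $(\partial^iM)Z$ is divisible by $t^{4D+1}$.

An entry coming from a column of $Z$ of degree at most $D$ has degree at most $4D$, so it is zero. Fewer than $m$ columns have degree greater than $D$. Thus the $m$ rows $(\partial^iM)Z$ are supported on fewer than $m$ columns and are linearly dependent over $K(x)$. By (2), the defect is less than $m$. ∎

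Let $R\in K[[t]]^{m\times\rho}$ have the rows $\partial^{\rho+i}\operatorname{rem}L$ for $i<m$. To apply Lemma 7, we need a nonzero row vector $u$ of small degree such that $uR$ is congruent to a vector of small degree. The $\rho$ columns of $R$ are too many for our budget, so we keep only $2m$ random combinations of them.

Let $\mathcal F$ be the set of fractions $p/g$ with $p,g\in K[t]$, $\deg p\le2D$, $\deg g\le D$, and $g(0)\ne0$. A signed sum of at most three elements of $\mathcal F$ has a numerator of degree at most $4D<P-D$. Therefore

$$\text{such a sum is zero if it vanishes modulo }t^{P-D}. \tag{3}$$

Call $u\in K[t]^{1\times m}$ *good* if the entries of $uR$ are congruent modulo $t^{P-D}$ to elements $f_0,\dots,f_{\rho-1}\in\mathcal F$ that have a common denominator of degree at most $D$.

**Lemma 8.** *Let $\xi_1,\dots,\xi_{2m}\in\Sigma^\rho$ be random columns. Put*

$$U_k(b)=\{u:\ \deg u\le b,\ \deg(uR\xi_j\bmod t^P)\le b\text{ for all }j\le k\}.$$

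*With probability at least $1-4\Delta/|\Sigma|$, every vector in $U_{2m}(D)$ is good.*

*Proof.* For a vector $u$ and $\xi\in K^\rho$, let $\tau_{u,\xi}$ be the linear map that sends a polynomial $g$ of degree at most $D$ to the coefficients of $t^{2D+1},\dots,t^{P-1}$ in $g\,uR\xi$.

We first show that $u$ is good if $\tau_{u,\xi}$ has a nonzero kernel for every $\xi\in K^\rho$. A kernel element gives $g\,uR\xi\equiv p\bmod t^P$ with $\deg p\le2D$. Cancel the power of $t$ dividing $g$, which is at most $t^D$. This gives $f_\xi\in\mathcal F$ with $uR\xi\equiv f_\xi\bmod t^{P-D}$. By (3), $f_\xi$ is unique and linear in $\xi$.

Let $f_0,\dots,f_{\rho-1}$ be its values at the unit vectors. At each of their finitely many poles, the leading polar term of $f_\xi$ cancels only for $\xi$ in a proper subspace of $K^\rho$. As $K$ is infinite, the denominator of some $f_\xi$ is the least common denominator of the $f_j$. That denominator thus has degree at most $D$, and $u$ is good.

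Consequently, if $u$ is not good, some minor of size $D+1$ of $\tau_{u,\xi}$ is a nonzero polynomial in $\xi$ of degree $D+1$. So $\tau_{u,\xi}$ is injective for random $\xi$, except with probability at most $(D+1)/|\Sigma|$.

Now reveal the columns one at a time. If $U_k(D)$ contains a vector that is not good, fix one such $u$ before drawing $\xi_{k+1}$. The multiples $gu$ with $\deg g\le D$ form a subspace of $U_k(2D)$ of dimension $D+1$. If $\tau_{u,\xi_{k+1}}$ is injective, this subspace meets $U_{k+1}(2D)$ only in zero, so

$$\dim U_{k+1}(2D)\le\dim U_k(2D)-(D+1).$$

Injectivity fails at some step with probability at most $2m(D+1)/|\Sigma|\le4\Delta/|\Sigma|$. Suppose it never fails. If $U_{2m}(D)$ contained a vector that is not good, so would every $U_k(D)$, and the dimension would drop by at least $2m(D+1)$ in total. This is impossible because $\dim U_0(2D)=m(2D+1)$. ∎

A general matrix product would be too expensive for forming the random combinations. We use instead that all rows of $R$ come from one operator.

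**Lemma 9.** *Given $L\bmod t^{P+n}$, a matrix $\Xi\in K^{\rho\times2m}$, and a row vector $u$, one can compute $R\Xi$ and $uR$ modulo $t^P$ in $\tilde O(mnP+m^\omega P)$ operations.*

*Proof.* Compute the rows $\partial^iL$ for $i<m$ successively, in $O(mnP)$ operations. They form a matrix $[B_0\mid B_1]$, where $B_1$ is unit triangular of size $m$, and $R=-B_1^{-1}B_0$. Inverting $B_1$ costs $\tilde O(m^\omega P)$. Then $uR=-(uB_1^{-1})B_0$ costs $\tilde O(mnP)$.

It remains to compute $B_0\xi$ in $\tilde O(nP)$ operations for each column $\xi=(\xi^{(0)},\dots,\xi^{(\rho-1)})^\top$ of $\Xi$. Write $L=\sum_j\ell_j\partial^j$, put $\xi^{(j)}=0$ for $j\ge\rho$, and set

$$\sigma_s=\sum_j\xi^{(j+s)}\ell_j\qquad(s<m).$$

For each power of $t$, the coefficients of all $\sigma_s$ come from one Hankel matrix–vector product of size $O(n)$. This costs $\tilde O(nP)$ in total.

Leibniz's rule gives $(B_0\xi)_i=\sum_{s\le i}\binom is\sigma_s^{(i-s)}$, that is,

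$$\frac{k!}{i!}\,[t^k](B_0\xi)_i=\sum_{s\le i}\frac{(k+i-s)!\,[t^{k+i-s}]\sigma_s}{s!}\cdot\frac1{(i-s)!}.$$

For each fixed value of $k+i$, this is one convolution of length $m$. These convolutions cost $\tilde O(mP)$ in total. ∎

> **Algorithm 1: Interpolate**
>
> *Input:* $m$, a point $a\notin E$, and $L\bmod t^{P_m+n}$.
> *Output:* a near multiple of level $m$.
>
> 1. Draw $\Xi\in\Sigma^{\rho\times2m}$ and compute $R\Xi\bmod t^P$.
> 2. Compute a row-reduced approximant basis of $\begin{bmatrix}R\Xi\\-I_{2m}\end{bmatrix}$ modulo $t^P$. Let $u$ be the first $m$ entries of a row of least degree.
> 3. Recover $f_0,\dots,f_{\rho-1}\in\mathcal F$ from the entries of $uR$ by Padé approximation. Let $g$ be their least common denominator.
> 4. Return $M=\sum_{i<m}gu_i\,\partial^{\rho+i}-\sum_{j<\rho}gf_j\,\partial^j$, rewritten in $x$.

**Theorem 10.** *Algorithm 1 uses $\tilde O(mnP_m+m^\omega P_m)$ operations and errs with probability at most $4\Delta/|\Sigma|$.*

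*Proof.* The space $V_{\rho+m}(L)$ has dimension $m$ and height at most $\Delta$. It therefore contains a nonzero operator of degree at most $D$. Let $\tilde w$ be its $\rho$ low coefficients and $\tilde u$ its $m$ high ones. Then $\tilde uR=-\tilde w$ and $\tilde u\ne0$, so $(\tilde u,-\tilde w\Xi)$ is a nonzero approximant of degree at most $D$.

The row chosen in Step 2 thus has degree at most $D<P$. This forces $u\ne0$ and $u\in U_{2m}(D)$. By Lemma 8, $u$ is good with the stated probability. In that case $M$ has degree at most $3D$, its order lies in $[\rho,\rho+m)$, and

$$M\operatorname{rem}L=g\cdot\bigl(uR-(f_0,\dots,f_{\rho-1})\bigr)\equiv0\bmod t^{P-D}.$$

Lemma 7 shows that $M$ is a near multiple.

The approximant basis costs $\tilde O(m^\omega P)$, and Lemma 9 covers the products with $R$. The remaining work consists of $O(n)$ quasi-linear operations on polynomials of degree $O(P)$. ∎

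### C. An Algorithm for the Correction Step

Correction uses only $O(m)$ individual solutions, together with products and quotients in which one factor has order $O(m)$.

**Lemma 11.** *Let $C=QA$, where $Q$ and $A$ are regular of orders $s=O(m)$ and $r=O(n)$, and let $P\ge n$. Any one of $C,Q,A$ can be computed modulo $t^P$ from the other two in $\tilde O(mnP)$ operations. Computing $C$ or $Q$ needs $s$ extra terms of $A$, and computing $A$ needs $r$ extra terms of $C$ and $Q$. For computing $C$, the operator $A$ need not be monic.*

*Proof.* Write $Q=\sum q_i\partial^i$. Given $A$, form $\partial^iA$ for $i\le s$. The identity $C=\sum q_i\,\partial^iA$ yields $C$ from $Q$, or $Q$ from $C$ by back substitution, with $O(mn)$ series operations.

To find $A$, let $a_{i,j}$ be the coefficient of $\partial^{i+j}$ in $\partial^iA$, so that $a_{i,j}=0$ for $j>r$. With $C=\sum C_j\partial^j$, we have

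$$a_{s,j}=C_{s+j}-\sum_{i<s}q_i\,a_{i,\,j+s-i},\qquad a_{i,j}=a_{i+1,j}-a_{i,j+1}'.$$

For $j=r,r-1,\dots,0$ in turn, these formulas give $a_{s,j},\dots,a_{0,j}$ with $O(m)$ series operations. Each decrement of $j$ loses one term of precision. The $a_{0,j}$ are the coefficients of $A$. ∎

> **Algorithm 2: Correct**
>
> *Input:* a near multiple $M$ of level $m$, and a precision $P\ge n$.
> *Output:* a point $a\notin E$ and $L\bmod t^P$.
>
> 1. Draw a new point $a\in\Sigma$, run the precomputation, and rewrite $M$ in $t=x-a$.
> 2. Draw $c_1,\dots,c_m\in\Sigma^n$. Compute $y_{c_i}\bmod t^{P+11n}$ by (S1), and apply $M$ to them.
> 3. Compute a staircase basis of the span of the $My_{c_i}$ and its annihilator $W$. Put $C=\operatorname{lc}(M)^{-1}WM$.
> 4. Compute $L\bmod t^{7n}$ by Lemma 4. Deduce $Q\bmod t^{5n}$, where $C=QL$, and a staircase basis $\varphi_0,\dots,\varphi_{s-1}$ of $\operatorname{Sol}(Q^*)$ modulo $t^{3n}$.
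> 5. Extend each $\varphi_i$ to precision $P+5n$ as a solution of $C^*$.
> 6. Recover $Q^*$ from the $\varphi_i$, and then $Q$. Solve $C=QL$ for $L\bmod t^P$.

Steps 2 and 3 restore the deleted solutions. Steps 4 to 6 remove the inserted ones.

**Theorem 12.** *Algorithm 2 uses $\tilde O(mnP+n^2\delta+n^{\gamma+1})$ operations and errs with probability at most $12\Delta/|\Sigma|$.*

*Proof.* Let $e$ and $W$ be as in Definition 5. Exclude the points of $E$, the roots of the leading coefficient $\operatorname{lc}(M)$, and the poles of $W$. By Lemma 6, these are at most $3\Delta+3\Delta+5\Delta$ points.

At any other point, $c\mapsto My_c$ is a linear surjection onto $\operatorname{Sol}(W)$, which has dimension $e<m$. The $My_{c_i}$ therefore span it, except with probability at most $e/|\Sigma|\le\Delta/|\Sigma|$. Truncation modulo $t^m$ is injective on $\operatorname{Sol}(W)$. Elimination on the first $m$ coefficients thus reveals $e$ and a staircase basis, and Step 3 finds the true $W$.

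The operator $C$ is a regular left multiple of $L$ of order less than $\rho+2m\le3n$. Hence $C=QL$ with $Q$ regular of order $s<2m$. The adjoints $C^*$ and $Q^*$ are regular up to sign, and $C^*=L^*Q^*$ gives

$$\operatorname{Sol}(Q^*)\subseteq\operatorname{Sol}(C^*).$$

A solution of $C^*$ is determined by its first $3n$ coefficients, so Step 5 extends the $\varphi_i$ correctly. Their annihilator is $(-1)^sQ^*$, so Step 6 returns $L$.

By Lemmas 2 and 11, the intermediate results are known to at least the following precisions.

| $y_{c_i}$ | $My_{c_i}$ | $W,\ C$ | $C^*,\ \varphi_i$ | $Q^*$ | $Q$ | $L$ |
|---|---|---|---|---|---|---|
| $P+11n$ | $P+9n$ | $P+8n$ | $P+5n$ | $P+3n$ | $P+n$ | $P$ |

The precomputation and the call to Lemma 4 cost $\tilde O(n^2\delta+n^{\gamma+1})$, which also covers the Taylor shift of $M$. Steps 2 and 5 treat $O(m)$ series at a cost of $\tilde O(nP)$ each. The eliminations, staircase bases, and annihilators have dimension $O(m)$ and cost $\tilde O(m^2P)$. Adjoints cost $\tilde O(nP)$, and Lemma 11 covers the product and the two divisions. ∎

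### D. The Complete Algorithm

> **Algorithm 3: Reconstruct**
>
> *Input:* an instance of Problem 3.
> *Output:* the primitive form of $L$.
>
> 1. Let $m$ be the largest power of two with $m\le n^{\gamma-1}$.
> 2. Draw $a\in\Sigma$, run the precomputation, and compute $\rho$ and $L\bmod t^{P_m+n}$ by Lemma 4. If $\rho=0$, return $1$.
> 3. Compute a near multiple $M$ of level $m$ by Algorithm 1.
> 4. If $m=1$, return $M$ divided by the gcd of its coefficients.
> 5. Obtain a new point $a$ and $L\bmod t^{P_{m/2}+n}$ by Algorithm 2. Halve $m$ and go to Step 3.

**Theorem 13.** *Algorithm 3 solves Problem 3 in*

$$\tilde O(n^2\delta+n^{\gamma+1})$$

*operations, with error probability at most $48n\delta(1+\log_2n)/|\Sigma|$.*

*Proof.* Since $\gamma<2$, we have $m\le n$, and there are at most $1+\log_2n$ levels. By Theorems 10 and 12, each level contributes at most $16\Delta/|\Sigma|$ to the error probability. This includes the choice of the first point. If no error occurs, the last $M$ has level $1$ and is a polynomial times $L$.

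At every level, $m^{\omega-1}\le n^{(\gamma-1)(\omega-1)}\le n$. Therefore

$$m^\omega P_m\le mnP_m=O(n\Delta+mn^2)=O(n^2\delta+n^{\gamma+1}).$$

As $P_{m/2}+n=O(P_m)$, this bounds the cost of Steps 3 and 5. The initial $m$ satisfies $n^\gamma<2mn$, so Step 2 obeys the same bound. The final gcd costs $\tilde O(n\Delta)$. ∎

The error probability can be made arbitrarily small by enlarging $\Sigma$, with no change in the operation count.

## IV. Fast Algorithms for the Five Problems

We now exhibit each problem as an instance of Problem 3. All results are Monte Carlo in the sense of Theorem 13, and all outputs are in primitive form. In Subsections A to C, the inputs $A_i\in K[x][\partial]$ have orders $r_i\ge1$ and degrees at most $d_i$, where $d_i\ge1$. There we take $\gamma=\omega-1$, which is admissible because $(\omega-1)(\omega-2)\le1$.

### A. Least Common Left Multiples

For $A=\sum_{j\le r}a_j\partial^j$, let $T_A$ be the companion matrix, so that $Ay=0$ is equivalent to $Y'=T_AY$ for $Y=(y,\dots,y^{(r-1)})^\top$. Its nonzero minors are $\pm1$ and $\pm a_j/a_r$, so $\deg_{\rm M}T_A\le\deg A$. With $v=e_1$, the first unit vector, $\theta^iv$ is the coefficient vector of $\partial^i\operatorname{rem}A$.

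**Theorem 14.** *Put $n=\sum r_i$ and $\delta=\sum d_i$. The LCLM of $A_1,\dots,A_k$ can be computed in $\tilde O(n^2\delta+n^\omega)$ operations.*

*Proof.* Apply Lemma 1 to $T=\operatorname{diag}(T_{A_1},\dots,T_{A_k})$ and $v=(e_1,\dots,e_1)$. The resulting $L$ is the LCLM, and $\deg_{\rm M}T\le\delta$ gives (1).

Let $E$ consist of the poles of $L$ and the roots of the leading coefficients of the $A_i$. Outside $E$, the space $\operatorname{Sol}(L)$ is the sum of the solution spaces of the $A_i$. Let $c\in K^n$ list initial coefficients for all $A_i$, and let $y_c$ be the sum of the corresponding solutions. Parts 2 and 3 of Lemma 2 give (S1) and (S2). The precomputation is a Taylor shift of the input. ∎

### B. Greatest Common Right Divisors

**Theorem 15.** *Put $n=r_1+r_2$ and $\delta=d_1+d_2$. The GCRD of $A_1$ and $A_2$ can be computed in $\tilde O(n^2\delta+n^\omega)$ operations.*

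*Proof.* Let $L$ be the monic GCRD, of order $\rho$. The LCLM has order $n-\rho$ [7]. Counting dimensions gives

$$V_N(L)=V_N(A_1)+V_N(A_2)\qquad(N\ge n).$$

The operators $\partial^jA_i$ form a basis of $V_N(A_i)$, so $h(V_N(A_i))\le Nd_i$. This proves (1).

Taking $N=n$ shows that the $n\times n$ Sylvester matrix $S$, with rows $\partial^jA_1$ for $j<r_2$ and $\partial^jA_2$ for $j<r_1$, has rank $n-\rho$. Let $E$ consist of the poles of $L$, the roots of $\operatorname{lc}(A_1)$, and the roots of one nonzero minor of $S$ of size $n-\rho$. Then $|E|\le\Delta+\delta+n\delta\le3\Delta$.

For $a\notin E$, the vectors $(y^{(j)}(a))_{j<n}$ with $y\in\operatorname{Sol}(L)$ form a $\rho$-dimensional subspace of $\ker S(a)$. They therefore fill this kernel. We precompute a basis of it in $\tilde O(n^2\delta+n^\omega)$ operations. It specifies which initial conditions for $A_1$ give solutions of $L$. Now (S1) follows from Lemma 2(2) for $A_1$, and (S2) follows from Lemma 2(3) and a matrix product. ∎

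### C. Symmetric Products

**Theorem 16.** *Put $n=r_1r_2$ and $\delta=r_1d_2+r_2d_1$. The symmetric product of $A_1$ and $A_2$ can be computed in $\tilde O(n^2\delta)$ operations.*

*Proof.* Apply Lemma 1 to $T=T_{A_1}\otimes I+I\otimes T_{A_2}$ and $v=e_1\otimes e_1$. We have $\deg_{\rm M}T\le\delta$, which gives (1). Choose $E$ as for Theorem 14. Outside $E$, the space $\operatorname{Sol}(L)$ is spanned by the products $y_i\tilde y_j$ of staircase bases for $A_1$ and $A_2$. So $L$ is the symmetric product.

Assume $r_1\ge r_2$, and put

$$y_c=\sum_j\tilde y_j\sum_ic_{ij}y_i.$$

Each inner sum is a single solution of $A_1$ with prescribed initial coefficients. Thus $y_c$ needs $r_2$ solutions of each operator, at a total cost of $\tilde O(r_2r_1P)$. This is (S1). For (S2), compute both bases by Lemma 2(3) and form the $n$ products.

Finally, $\delta\ge\sqrt n\ge n^{\omega-2}$, so $n^2\delta$ absorbs the term $n^\omega$. ∎

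### D. Algebraic Functions and Telescopers

Let $F,H\in K[x,z]$ be nonzero and have degree at most $d$ in $x$, where $d\ge1$. Assume that $F$ is squarefree in $z$, that $\deg_zF=n\ge2$, and that $\deg_zH<n$. The *minimal telescoper* of $H/F$ is the monic $L\in\mathbb D$ of least order with $L(H/F)\in\partial_zK(x,z)$.

A rational function is a $z$-derivative exactly when all its residues vanish, and taking residues commutes with $\partial_x$. So $L$ is also the least-order operator that kills $H(\alpha)/F_z(\alpha)$ for all roots $\alpha$ of $F$. For $H=zF_z-nF$, these residues are the roots themselves, and $L$ is the *differential resolvent* of $F$.

**Theorem 17.** *The minimal telescoper of $H/F$, and in particular the differential resolvent of $F$, can be computed in $\tilde O(n^3d)$ operations.*

*Proof.* We take $\delta=3nd$ and $\gamma=(\omega+1)/2$. This $\gamma$ is admissible because $(\omega-1)^2\le2$. Since $n^{\gamma+1}\le n^3$, it suffices to verify the conditions of Problem 3.

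*Height.* We use Hermite reduction as in [5], [12]. Identify polynomials of degree less than $n$ in $z$ with row vectors over $K(x)$. On pairs of such polynomials, consider

$$(G,U)\mapsto FG_z-F_zG+FU=F^2\bigl(\partial_z(G/F)+U/F\bigr).$$

If the image is zero, then $U/F$ has no residues, so $U=0$ and then $G=0$. The map is thus a bijection onto the polynomials of degree less than $2n$. Define $wT$ as the second component of the preimage of $-wF_x$. Then $\partial_x(w/F)\equiv(\theta w)/F$ modulo $z$-derivatives, so $L$ is the operator of Lemma 1 with $v=H$.

The triples $(w,G,wT)$ are cut out by $2n$ linear equations of degree at most $d$, so they form a space of height at most $2nd$. Its projection, the row space of $[I\mid T]$, has height $\deg_{\rm M}T$ by Forney's formula. Hence $h(V_{3n}(L))\le6n^2d+nd\le3n\delta$.

*Solutions.* Let $E$ consist of the poles of $L$ and the at most $2nd$ roots of $\operatorname{Res}_z(F,F_z)$, which include the roots of $\operatorname{lc}_z(F)$. For $a\notin E$, the roots $\alpha_1,\dots,\alpha_n$ of $F$ lie in $\bar K[[t]]$ and have distinct constant terms $\bar\alpha_i$.

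Work in $\mathbb A=K[[t]][z]/(F)$, with representatives of degree less than $n$. Multiplication in $\mathbb A$ and Newton inversion of $F_z$ cost $\tilde O(nP)$ modulo $t^P$. Put $\eta=-F_x/F_z\in\mathbb A$. For $c\in K[z]_{<n}$, let $b_c\in\mathbb A$ be the unique solution of

$$\partial_xb=-\eta\,\partial_zb,\qquad b|_{t=0}=c. \tag{4}$$

Since $\alpha_i'=\eta(\alpha_i)$, each $b_c(\alpha_i)$ is the constant $c(\bar\alpha_i)$.

By Lagrange's formula, $\lambda(w)=\sum_iw(\alpha_i)/F_z(\alpha_i)$ is the coefficient of $z^{n-1}$ in $w\in\mathbb A$, divided by $\operatorname{lc}_z(F)$. Define

$$y_c=\lambda(Hb_c)=\sum_ic(\bar\alpha_i)\,\frac{H(\alpha_i)}{F_z(\alpha_i)}\in K[[t]].$$

The vectors $(\alpha_i^j/F_z(\alpha_i))_{j<n}$ form a fundamental system of $Y'=TY$. By Lemma 1(2) over $\bar K$, the residues span the solutions of $L$. Since the $\bar\alpha_i$ are distinct, the $y_c$ have the same span over $\bar K$. Thus $c\mapsto y_c$ maps onto $\operatorname{Sol}(L)$.

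*Condition (S1).* The map $b\mapsto-\eta\,\partial_zb$ is $K[[t]]$-linear and costs $\tilde O(n\ell)$ modulo $t^\ell$. Solve (4) by divide and conquer. To determine a block of $\ell$ consecutive coefficients of $b$, determine its first half, add the contribution of that half to the second half by one application of the map, and determine the second half. The total cost is $\tilde O(nP)$.

*Condition (S2).* Let $\beta$ be the solution of (4) for $c=z$. The solution for $c=z^j$, with $j<n$, is $\beta^j$, since both take the same values at all $\alpha_i$. We compute all $\lambda(H\beta^j)$ by baby steps and giant steps, as in Shoup's power projection [22].

Put $k=\lceil\sqrt n\rceil$. Computing $H\beta^i$ and $\beta^{kj}$ for $i,j<k$ costs $\tilde O(knP)$. The bilinear form $(w,\tilde w)\mapsto\lambda(w\tilde w)$ has a Hankel matrix, whose entries are read from $1/F=\sum_j\lambda(z^j)z^{-j-1}$. Applying it to the $k$ giant steps also costs $\tilde O(knP)$. One product of a $k\times n$ matrix by an $n\times k$ matrix over $K[t]/(t^P)$ then gives all values. It costs $\tilde O(k^{\omega+1}P)=\tilde O(n^\gamma P)$. ∎

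## V. Conclusion

### A. Summary

Earlier series methods expand all $n$ solutions to precision $\Theta(n\delta)$. After a start at low precision, our algorithm expands only $O(m)$ solutions to precision $O(n\delta/m+n)$, for geometrically decreasing $m$. An approximant basis of dimension $3m$ carries the remaining information from one level to the next. This gives the costs in Table I for all inputs, including reducible operators and outputs of smaller than generic order.

### B. Remarks on Generality

Theorem 13 applies to any construction that comes with a height bound and a local solver.

Fast matrix multiplication is needed to reach quasi-linear cost, but not to improve on earlier algorithms. With classical multiplication, start Algorithm 3 at $m\approx n^{2/3}$. The estimates of Lemma 4 and Theorems 10 and 12 then give $\tilde O(n^{7/3}\delta+n^3)$ for the problems of Theorems 14 to 16, compared with $\tilde O(n^3\delta)$.

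### C. Open Problems

We have not removed the term $n^\omega$ for LCLMs and GCRDs of operators of very small degree. We also do not know how to certify the output within the same cost, which would make the algorithms Las Vegas. Our proofs do not address bit complexity, positive characteristic, or recurrence operators.

## Appendix A: Proof of Lemma 1

Heights do not change under extension of constants, so work over $\bar K$. Fix a point $p\in\bar K\cup\{\infty\}$, with local ring $\mathcal O$, and put $\Lambda_0=\mathcal O^{1\times n}$. For a matrix $B$ with $n$ columns, let $\delta_p(B)$ be the length of $(\Lambda_0+\text{row module of }B)/\Lambda_0$. By the Smith form, this is the largest pole order at $p$ of a minor of $B$. So $\deg_{\rm M}B=\sum_p\delta_p(B)$, which also shows the additivity properties stated in Section II-C.

The ring $\mathcal O$ is stable under $d/dx$, also for $p=\infty$. Define $\Lambda_{k+1}=\Lambda_k+\theta\Lambda_k$. The identity $\theta(fw)=f'w+f\theta w$ shows that these are $\mathcal O$-modules, and that $\theta$ induces $\mathcal O$-linear surjections

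$$\Lambda_k/\Lambda_{k-1}\to\Lambda_{k+1}/\Lambda_k.$$

Since $\Lambda_1/\Lambda_0$ has length $\delta_p(T)$, the quotient $\Lambda_{N-1}/\Lambda_0$ has length at most $(N-1)\delta_p(T)$.

Let $B$ have the rows $\theta^iv$ for $i<N$. They lie in $\Lambda_{N-1}$ for finite $p$, and in $x^{\deg v}\Lambda_{N-1}$ for $p=\infty$. Summing over $p$ gives

$$\deg_{\rm M}B\le(N-1)\deg_{\rm M}T+n\deg v.$$

The space $V_N(L)^\perp$ is the column space of $B$. Choose a basis among the columns. Its maximal minors are minors of $B$, so Forney's formula gives $h(V_N(L))\le\deg_{\rm M}B$. This proves part 1.

For part 2, $Y'=TY$ implies $(vY)^{(i)}=(\theta^iv)Y$, so $L$ kills $vY$. Let $\Phi$ be a fundamental matrix and $N=\operatorname{ord}L$. The first $N$ derivatives of $v\Phi$, starting with the zeroth, form the matrix $B\Phi$ of rank $N$. Hence the entries of $v\Phi$ span $\operatorname{Sol}(L)$. ∎

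## Appendix B: Proof of Lemma 2

*Part 1.* If $A=\sum a_{ij}t^i\partial^j$ and $A^*=\sum b_{ij}t^i\partial^j$, then Leibniz's rule gives

$$i!\,j!\,b_{ij}=\sum_k(-1)^{j+k}(i+k)!\,(j+k)!\,a_{i+k,j+k}/k!.$$

This is one convolution of length $O(r)$ for each value of $i-j$.

*Applying an operator.* Let $\ell\ge r$. An operator of order $r$ and degree $O(\ell)$ can be applied to one polynomial of degree $O(\ell)$ in $\tilde O(r\ell)$ operations. It can be applied to $O(r)$ such polynomials in $\tilde O(r^{\omega-1}\ell)$. Indeed, the results are determined by their expansions to order $r$ at $O(\ell/r)$ points. At each point the operator acts through an $r\times2r$ matrix, which can be formed in $\tilde O(r^2)$ operations [3, Lemma 1].

*Parts 2 and 3.* Put $\vartheta=t\partial$ and write $t^rA=\sum_kt^kB_k(\vartheta)$, at a cost of $\tilde O(r)$ for each $k$. Here $B_0=\vartheta(\vartheta-1)\cdots(\vartheta-r+1)$. The coefficients of index at least $r$ of a solution thus satisfy a nonsingular triangular system, which we solve by halving the index range.

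In a block of length $\ell$, a known first half $t^pw$ contributes $t^p\sum_{k<\ell}t^kB_k(\vartheta+p)w$ to the second half. This is one operator application as above, after conversions of cost $\tilde O(r\ell)$. Blocks of length at most $r$ are solved by linear algebra, in $\tilde O(r^2)$ operations for one solution and $\tilde O(r^\omega)$ for $r$ solutions. Summing over the $O(\log P)$ levels gives both bounds.

*Part 4.* For $r=1$, return $\partial-y_0'/y_0$. Otherwise put $r_1=\lfloor r/2\rfloor$ and compute the annihilator $A_1$ of $y_0,\dots,y_{r_1-1}$. For $i\ge r_1$, the series $A_1y_i$ has valuation $i-r_1$. Compute the annihilator $A_2$ of these series and return $A_2A_1$.

By induction, at most $r$ terms of precision are lost. The product costs $\tilde O(r^{\omega-1}P)$ by [3, Theorem 1], which gives this bound for operators of order $O(r)$ and degree $O(P)$ with $P\ge r$. The recursion has the same total cost. ∎
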